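\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\bT{\mathbf T}
\def\bN{\mathbf N}
\def\be{\mathbf e}
\def\F{\mathbb F}
\def\Fp{{\mathbb F_p}}
\def\Fq{{\mathbb F_q}}
\def\FQ{{\mathbb F_Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Complete arcs and Artin--Schreier curves]{Complete arcs arising from\\ Artin--Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borges, Motta and Torres decided when the rational points of a certain
generalization of the Hermitian curve form a complete arc whose degree is
that of the curve. We settle this question for all Frobenius nonclassical
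curves $A(y)=f(x)$ over $\FQ$ with $A$ additive, and for all curves of this
shape with $\deg A>\sqrt{2Q}$. Exactly three families occur, and in odd
characteristic the condition on $\deg A$ is optimal. We also find all
completions of the arcs attached to quadratic forms of rank at least two,
and classify those of Borges, Motta and Torres up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a finite field $\FQ$ with $Q=p^n$ elements, $p$ a prime. An
{\em $(N,d)$-arc}, or {\em arc of degree $d$}, in the projective plane
$PG(2,Q)$ is a set of $N$ points with at most $d$ on each line. It is
{\em complete} when it is maximal with this property. Equivalently, its
{\em $d$-secants}, the lines containing exactly $d$ of its points, cover all
the points outside it. If $D$ is the largest number of collinear points of a
set $\cK$, a {\em completion} of $\cK$ is a complete arc of degree $D$
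containing $\cK$. Two arcs are {\em isomorphic} if a collineation takes one
to the other. A general reference is \cite{hirschfeld}.

All our plane curves are projective and geometrically irreducible. A plane
curve of degree $d\geq2$ over $\FQ$ has the {\em arc property} if its
$\FQ$-rational points form a complete arc of degree $d$. Hirschfeld and
Voloch \cite{HV} asked which curves have this property. Natural candidates
are the {\em Frobenius nonclassical} curves, for which the tangent at each
nonsingular point contains the image of that point under the
$\FQ$-Frobenius map. Their arcs were studied by Giulietti et al.\
\cite{GPTU}, Borges \cite{hb} and Motta and Torres \cite{MT}, and Borges
\cite{sep} showed that they need not have the arc property. When $Q$ is
large compared with $d$, completeness can be approached through Galois
theory, as in the work of Bartoli and Micheli \cite{BM} and of
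Korchm\'aros, Nagy and Sz\H{o}nyi \cite{KNS}.

The work closest to ours is that of Borges, Motta and Torres \cite{BMT}. It
concerns a Frobenius nonclassical curve $\cH$ over $\F_{q^\ell}$,
$\ell\geq3$, due to Borges and Concei\c c\~ao \cite{BC2}. Their main result
\cite[Thm.~5.4]{BMT} shows that $\cH$ has the arc property when $q$ and
$\ell$ are odd, and in the other cases it constructs complete arcs
containing the rational points of $\cH$. Some of these constructions
involve a choice, and it is left open whether different choices give
isomorphic arcs, even in $PG(2,16)$ \cite[Remark~5.6]{BMT}.

Here we pass from $\cH$ to the whole class of curves $A(y)=f(x)$, where $A$
is an additive polynomial and $f$ is any polynomial. The main result,
Theorem \ref{main}, solves the problem of Hirschfeld and Voloch for all
Frobenius nonclassical curves in this class, and for all curves in it with
$\deg A>\sqrt{2Q}$ or $d\geq2\sqrt Q$. The arc property holds precisely for
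the Hermitian curve, for $\cH$ with $q$ and $\ell$ odd, and for the
norm-trace curve over $\F_{q^3}$ with $q\geq4$. In odd characteristic the
range of $\deg A$ cannot be enlarged. In characteristic two the value
$\deg A=\sqrt{2Q}$ remains open for Frobenius classical curves; see Remark
\ref{sharp}. The proof combines a variance count on lines with the method
of St\"ohr and Voloch \cite{SV}.

On the way we determine all completions of the arc attached to any quadratic
form of rank at least two (Theorem \ref{quadratic}). For $\cH$ we also solve
the isomorphism problem (Theorem \ref{arcsH}) and correct one case of
\cite[Thm.~5.4]{BMT} (Remark \ref{compare}).

\section{The curves $A(y)=f(x)$}\label{s2}

By an {\em Artin--Schreier curve} we mean a plane curve
\[
\cX:\quad A(y)=f(x),
\]
where $A\in\FQ[y]$ is a nonzero additive polynomial, $f\in\FQ[x]$, and
$A(y)-f(x)$ is absolutely irreducible of degree $d\geq2$. We set
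\begin{gather*}
m=\deg A,\qquad V=A(\FQ),\qquad v=\#V,\qquad m_0=Q/v,\\
S=\{x\in\FQ:f(x)\in V\},\qquad s=\#S.
\end{gather*}
Thus $d=\max(m,\deg f)$, and $m_0$ is the number of roots of $A$ in $\FQ$.
The numbers $m_0\leq m$ are powers of $p$, and we say that $A$ {\em splits}
if they are equal. Write $P_\infty=(0:1:0)$ and $P_b=(1:b:0)$. Since $m$ is
a power of $p$, the curve has a single point at infinity, which is
$P_\infty$ if $d>m$.

Whenever $Q=q^\ell$, we use the trace and norm polynomials
\[
\bT(z)=z+z^q+\dots+z^{q^{\ell-1}},\qquad \bN(z)=z^{1+q+\dots+q^{\ell-1}}.
\]
The {\em norm-trace curve} is $\bT(y)=\bN(x)$; for $\ell=2$ it is the
Hermitian curve. For $\ell\geq3$ the curve $\cH$ of \cite{BC2,BMT} is
$\bT(y)=f(x)$, where $f$ is the remainder of $\bT(x^{q^r+1})$ modulo $x^Q-x$
and $r$ is the least integer prime to $\ell$ with $r\geq\ell/2$. Its degree
is $q^{\ell-1}+q^{r-1}$.

The first part of the next lemma is an instance of the link with minimal
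value set polynomials found in \cite{sep}. The second is the argument of
\cite{SV} in its simplest form.

\begin{lemma}\label{frob}
Let $\cX$ be an Artin--Schreier curve.
\begin{enumerate}[\rm(1)]
\item If $\cX$ is Frobenius nonclassical, then $A$ splits and $s=Q$. If
moreover $v\geq2$, then $d<2Q/v$.
\item If $A$ splits and $\cX$ is Frobenius classical, then
\[
2s\leq\max(vd,\,Q+d-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $A$ is a constant $a_0$, and $\cX$ is Frobenius
nonclassical if and only if
\begin{equation}\label{fnc}
a_0(y^Q-y)=(x^Q-x)f'(x)\quad\text{on }\cX.
\end{equation}
Assume \eqref{fnc}. If $a_0=0$, then $f'=0$ and $A(y)-f(x)$ is a $p$-th
power, which is impossible. So $A$ is separable. For each root $w$ of $A$
the translation $y\mapsto y+w$ preserves $\cX$, so \eqref{fnc} gives
$w^Q=w$. Hence $A$ splits.

Now assume only that $A$ splits. A suitable scalar multiple $C(z)$ of the
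additive polynomial $\prod_{c\in V}(z-c)$ satisfies $C(A(y))=y^Q-y$, since
the left side has degree $Q$ and vanishes on $\FQ$. In particular
$C'=-1/a_0$. Condition \eqref{fnc} says that the polynomial
\[
G(x)=a_0C(f(x))-(x^Q-x)f'(x)
\]
is zero. If it is, then $f(\FQ)\subseteq V$ and $(v-1)\deg f\leq Q-1$, which
proves (1). If it is not, then $G'=-(x^Q-x)f''$ shows that each element of
$S$ is a multiple root of $G$, which proves (2).
\end{proof}

For $Q=q^\ell$, let $\cE_q$ be the set of integers $1\leq k<Q$ whose digits
in base $q$ are $0$ or $1$. Let $\cW_q$ be the set of polynomials
$\sum_{k\in\cE_q}g_kx^k\in\FQ[x]$ that map $\FQ$ into $\Fq$. The latter
condition means that rotating the $\ell$ digits of $k$ one place upwards
replaces $g_k$ by $g_k^q$.

The following lemma is a form of results on minimal value set polynomials
due to Borges and Concei\c c\~ao \cite{BC1} for subfields and to Borges and
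Reis \cite{BR} for subspaces. We include a direct proof of the version that
we need.

\begin{lemma}\label{values}
Let $V$ be an additive subgroup of $\FQ$ of order $v\geq2$. There are a
subfield $\Fq$ and an additive polynomial $B\in\FQ[z]$ such that every
$f\in\FQ[x]$ with $f(\FQ)\subseteq V$ and $\deg f<2Q/v$ has the form
$f(0)+B(g)$ with $g\in\cW_q$.
\end{lemma}

\begin{proof}
Let $v=p^t$ and let $\be=(e_1,\dots,e_t)$ be an $\Fp$-basis of $V$. For
$u\in\F_Q^t$ and $i\in\mathbb Z/n\mathbb Z$, let $u^{(i)}$ be obtained by
raising each coordinate to the power $p^i$. By Moore's determinant
\cite[Lemma 3.51]{LN}, the vectors $\be^{(1)},\dots,\be^{(t)}$ are linearly
independent over $\FQ$. So there is a vector $\omega\neq0$, unique up to a
scalar, with $\be^{(i)}\cdot\omega=0$ for $1\leq i<t$, and it satisfies
$\be^{(t)}\cdot\omega\neq0$. Scale $\omega$ so that one coordinate is $1$,
and let $\Fq$, $q=p^h$, be the field generated by its coordinates.

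As $\deg f<Q$, we can write $f=\sum_je_j\phi_j$ with $\deg\phi_j<Q$ and
$\phi_j(\FQ)\subseteq\Fp$. For $1\leq k<Q$, let $\gamma(k)$ be the vector of
the coefficients of $x^k$ in $\phi_1,\dots,\phi_t$, and let $k[i]$ be
obtained by rotating the $n$ digits of $k$ in base $p$ by $i$ places
upwards. From $\phi_j^p\equiv\phi_j\pmod{x^Q-x}$ we get
$\gamma(k[i])=\gamma(k)^{(i)}$. Hence the coefficient of $x^{k[i]}$ in $f$
is $\be\cdot\gamma(k)^{(i)}$.

Suppose that $\gamma(k)\neq0$ and that the digit of $p^a$ in $k$ is
$\delta\neq0$. For $1\leq i\leq t$ we have $k[-a-i]\geq\delta p^{n-i}$, and
the coefficient of $x^{k[-a-i]}$ in $f$ is a conjugate of
$\be^{(i)}\cdot\gamma(k)^{(-a)}$. Since $\deg f<2p^{n-t}$, this coefficient
vanishes for $i<t$. Thus $\gamma(k)$ is a nonzero multiple of
$\omega^{(a)}$. The coefficient is then nonzero for $i=t$, which forces
$\delta=1$. If the digit of $p^{a'}$ in $k$ is also nonzero, then
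$\omega^{(a)}$ and $\omega^{(a')}$ are proportional, hence equal, and so
$a\equiv a'\pmod h$.

It follows that each positive exponent of $f$ is uniquely of the form $p^ik$
with $0\leq i<h$ and $k\in\cE_q$, and that $\gamma(k)=g_k\omega$ with
$g_k\in\FQ$ for every $k\in\cE_q$. Therefore $f=f(0)+B(g)$, where
\[
B(z)=\sum_{i=0}^{h-1}(\be\cdot\omega^{(i)})z^{p^i},\qquad
g=\sum_{k\in\cE_q}g_kx^k.
\]
Finally, $\omega^{(h)}=\omega$ gives $g_{k[h]}=g_k^q$, so $g\in\cW_q$.
\end{proof}

\begin{lemma}\label{normal}
Let $\cX$ be a Frobenius nonclassical Artin--Schreier curve with $v\geq2$.
Then $Q=q^\ell$ for some $q$ and $\ell\geq2$, and $\cX$ is projectively
equivalent over $\FQ$ to a curve $\bT(y)=g(x)$, where $0\neq g\in\cW_q$ and
every exponent of $g$ has at least two nonzero digits in base $q$.
\end{lemma}

\begin{proof}
By Lemma \ref{frob}(1), Lemma \ref{values} applies to both $A$ and $f$, and
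after a translation of $y$ we have $f(0)=0$. Hence
$A(y)-f(x)=B(L(y)-g(x))$ with $L,g\in\cW_q$. Irreducibility forces
$\deg B=1$. So $L$ is additive, that is, $L(y)=\bT(\theta y)$ with
$\theta\neq0$. The terms of $g$ whose exponent is a power of $q$ add up to
$\bT(\beta x)$ for some $\beta\in\FQ$, and we remove them by taking
$\theta y-\beta x$ as a new coordinate. What is left of $g$ is nonzero,
because $\bT(y)$ is linear or reducible. In particular $\ell\geq2$.
\end{proof}

\section{The number of rational affine points on a line}\label{s3}

For $b\in\FQ$ and $c\in V$ set
\begin{equation}\label{M}
M(b,c)=\#\{x\in\FQ:f(x)=A(bx)+c\}.
\end{equation}
The line $y=bx+e$ contains exactly $M(b,A(e))$ rational affine points of
$\cX$. We first show that the arc property bounds the degree.

\begin{lemma}\label{variance}
Let $\cX$ be an Artin--Schreier curve with the arc property. Then $v\geq2$
and
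\begin{equation}\label{var1}
vd-s\leq(v-1)\sqrt{sQ/(Q-1)}.
\end{equation}
In particular $d<m_0+\sqrt Q$. If $d>m$, then
\begin{equation}\label{var2}
vd-s\leq(v-1)\sqrt s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of $b\in\FQ$ with $P_b\notin\cX$. Then
$\nu\geq Q-1$, and $\nu=Q$ if $d>m$. The line at infinity is not a
$d$-secant, so for each such $b$ there is $c$ with $M(b,c)=d$. In
particular $d\leq s\leq Q$.

If $v=1$, then $m\geq Q$, so $m=d=s=Q$. Then $A$ and $f$ are scalar
multiples of $y^Q-y$ and $x^Q-x$, and $A(y)-f(x)$ is reducible. Hence
$v\geq2$.

For each $b$ we have $\sum_cM(b,c)=s$. For distinct $x,x'\in S$, the
equation $A(b(x-x'))=f(x)-f(x')$ has $m_0$ solutions $b$. Therefore
\[
\sum_{b,c}\Bigl(M(b,c)-\frac sv\Bigr)^2=s(s-1)m_0+sQ-\frac{Qs^2}v
=\frac{sQ(v-1)}v.
\]
By the Cauchy--Schwarz inequality, an element $b$ with $M(b,c)=d$ for some
$c$ contributes at least $(d-s/v)^2(1+1/(v-1))$ to this sum. So
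$\nu(vd-s)^2\leq sQ(v-1)^2$, which gives \eqref{var1} and \eqref{var2}.
Finally, \eqref{var1} and $s\leq Q$ give
$d-m_0\leq(Q-m_0)/\sqrt{Q-1}<\sqrt Q$.
\end{proof}

From here to the end of Section \ref{s4} we take $Q=q^\ell$ with
$\ell\geq2$, $A=\bT$ and $m=q^{\ell-1}$. For any function $f:\FQ\to\Fq$ we
keep the notation \eqref{M} and consider the set of $q^{2\ell-1}+1$ points
\[
\cK_f=\{(x:y:1)\in PG(2,Q):\bT(y)=f(x)\}\cup\{P_\infty\}.
\]

\begin{lemma}\label{cover}
Suppose that $M(b,c)>0$ for all $b,c$. Then every affine point outside
$\cK_f$ lies on a nonvertical line with more than $m$ points of $\cK_f$.
\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ be such a point. The number $M_b$ of points of $\cK_f$ on
the line of slope $b$ through it is the number of solutions $x$ of
\[
\bT(b(x-x_0))=f(x)-\bT(y_0).
\]
Here $x_0$ is never a solution, and every other $x$ is a solution for $m$
values of $b$. If $x-x_0$ and $x'-x_0$ are linearly independent over $\Fq$,
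then $x$ and $x'$ are both solutions for $m/q$ values of $b$. Thus
$\sum_bM_b=(Q-1)m$ and
\[
\sum_bM_b(M_b-1)\geq(Q-1)(Q-q)\frac mq=(m-1)\sum_bM_b.
\]
So $\sum_bM_b(M_b-m)\geq0$. If $0<M_b\leq m$ for all $b$, then $M_b=m$ for
all $b$, which contradicts $\sum_bM_b=(Q-1)m$.
\end{proof}

Now let $f=\varphi$ be a quadratic form on the $\Fq$-space $\FQ$. Let $R$ be
the radical of its polar form
$\langle x,z\rangle=\varphi(x+z)-\varphi(x)-\varphi(z)$. We call
$\rho=\ell-\dim R$ the {\em rank} of $\varphi$, and set
\[
R^\perp=\{b\in\FQ:\bT(bR)=0\},\qquad \mu=q^{\ell-1-\lfloor\rho/2\rfloor}.
\]
If $\varphi$ vanishes on $R$, it induces a nondegenerate form on $\FQ/R$.
This form is {\em hyperbolic} or {\em elliptic} if $\rho$ is even, and
{\em parabolic} if $\rho$ is odd (and then $q$ is odd). Otherwise $q$ and
$\rho$ are even, and we call $\varphi$ {\em defective}. For any $f$ we put
\[
U=\{b\in\FQ:M(b,c)=m\text{ for all }c\in\Fq\}.
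\]

\begin{lemma}\label{counts}
For a quadratic form $\varphi$ of rank $\rho\geq2$ the following hold.
\[
\begin{array}{l|c|c}
\text{type}&\text{values of $M(b,c)-m$ for $b\notin U$}&\#U\\ \hline
\text{hyperbolic}&(q-1)\mu,\ -\mu&Q-q^\rho\\
\text{elliptic}&\mu,\ -(q-1)\mu&Q-q^\rho\\
\text{parabolic}&\mu,\ 0,\ -\mu&Q-q^\rho\\
\text{defective}&\mu,\ -\mu&Q-(q-1)q^\rho
\end{array}
\]
In the first three cases $U=\FQ\setminus R^\perp$. In the last one
$R^\perp\subseteq U$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ vanishes on $R$. If $b\notin R^\perp$, then
$\varphi(x)-\bT(bx)$ takes all values equally often on each coset of $R$, so
$b\in U$. If $b\in R^\perp$, then $\bT(bx)=\langle x,z\rangle$ for some $z$,
and $M(b,c)$ counts the solutions of $\varphi(x-z)=c+\varphi(z)$. By
\cite[Thms.~6.26, 6.27, 6.32]{LN}, the number of times that a nondegenerate
form in $\rho$ variables takes the value $c$ is
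\[
q^{\rho-1}\pm\theta(c)q^{\rho/2-1}\quad(\rho\text{ even}),\qquad
q^{\rho-1}\pm\eta(c)q^{(\rho-1)/2}\quad(\rho\text{ odd}).
\]
Here $\eta$ is the quadratic character, $\theta(0)=q-1$, $\theta(c)=-1$ for
$c\neq0$, and for even $\rho$ the upper sign belongs to hyperbolic forms.
Multiplying by $\#R$ gives the first three rows.

If $\varphi$ is defective, then $\varphi=\lambda^2$ on $R$ for a nonzero
linear form $\lambda$ on $R$. Let $\chi$ be the canonical additive character
of $\Fq$. Then
\[
qM(b,c)=Q+\sum_{h\in\F_q^*}\chi(hc)\Sigma_h,\qquad
\Sigma_h=\sum_{x\in\FQ}\chi\bigl(h\varphi(x)+h\bT(bx)\bigr).
\]
Squaring, and using $\chi(c^2)=\chi(c)$, we find
\[
\Sigma_h^2=Q\sum_{z\in R}\chi\bigl(h^{1/2}\lambda(z)+h\bT(bz)\bigr).
\]
So $\Sigma_h=\pm q\mu$ if $\bT(bz)=h^{-1/2}\lambda(z)$ on $R$, and
$\Sigma_h=0$ otherwise. For given $h$ this condition holds for $q^\rho$
elements $b$, none of them in $R^\perp$. For given $b$ it holds for at most
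one $h$. This gives the last row.
\end{proof}

\section{The arcs arising from quadratic forms}\label{s4}

We start with a statement that needs no algebraic assumption on $f$.

\begin{theorem}\label{completions}
Let $f:\FQ\to\Fq$ be a function such that the numbers $M(b,c)$ are all
positive and take exactly one value $D$ greater than $m$. Then $D$ is the
largest number of collinear points of $\cK_f$, and the completions of
$\cK_f$ are exactly the sets
\[
\cK_f(E)=\cK_f\cup\{P_b:b\in E\},\qquad E\subseteq U,\quad
\#E=\min(\#U,\,D-1).
\]
\end{theorem}

\begin{proof}
Vertical lines contain $m+1\leq D$ points of $\cK_f$ and the line at
infinity contains one. This proves the first assertion. By Lemma
\ref{cover}, every affine point outside $\cK_f$ is on a $D$-secant. So is
$P_b$ for $b\notin U$, because the average of $M(b,c)$ over $c$ is $m$. Thus
every arc of degree $D$ containing $\cK_f$ is obtained by adding the points
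$P_b$ with $b$ in some set $E\subseteq U$. After this addition, an affine
line with slope in $E$ contains $m+1\leq D$ points. So the only restriction
on $E$ comes from the line at infinity, and it is $\#E+1\leq D$.
\end{proof}

For $\rho\geq2$ we have $(q-1)\mu<m$. So Lemma \ref{counts} and Theorem
\ref{completions} give the following result. It covers, for instance, the
curves of Garcia and Stichtenoth \cite{GS}.

\begin{theorem}\label{quadratic}
Let $\varphi:\F_{q^\ell}\to\Fq$ be a quadratic form of rank $\rho\geq2$. The
largest number of collinear points of $\cK_\varphi$ is
\[
D=q^{\ell-1}+\begin{cases}
(q-1)q^{\ell-1-\rho/2},&\text{if $\varphi$ is hyperbolic,}\\
q^{\ell-1-\lfloor\rho/2\rfloor},&\text{otherwise.}
\end{cases}
\]
The completions of $\cK_\varphi$ are exactly the sets $\cK_\varphi(E)$ with
$E\subseteq U$ and $\#E=\min(\#U,D-1)$, where $\#U$ is given by Lemma
{\rm\ref{counts}}. In particular, $\cK_\varphi$ is a complete arc if and
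only if $\rho=\ell$.
\end{theorem}

We now specialize to a family that contains $\cH(\FQ)$.

\begin{theorem}\label{arcsH}
Let
\begin{enumerate}[\rm(a)]
\item $Q=q^\ell=p^n$ with $\ell\geq3$;
\item $r$ be any positive integer prime to $\ell$;
\item $\varphi(x)=\bT(x^{q^r+1})$ and $\cK=\cK_\varphi$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(1)]
\item If $p>2$ and $4\nmid\ell$, then $\cK$ is a complete arc of degree
$q^{\ell-1}+q^{\lfloor(\ell-1)/2\rfloor}$.
\item If $p=2$ and $\ell$ is odd, then the only completion of $\cK$ is
$\cK(\ker\bT)$, and it has degree $q^{\ell-1}+q^{(\ell-1)/2}$.
\item In the remaining cases $U=\FQ\setminus R^\perp$ has
$u=q^\ell-q^{\ell-2}$ elements. The completions of $\cK$ are the
$(q^{2\ell-1}+D,D)$-arcs $\cK(E)$ with $E\subseteq U$ and $\#E=D-1$, where
\[
D=q^{\ell-1}+\begin{cases}
q^{\ell/2},&\text{if }\ell\equiv0\pmod4,\\
(q-1)q^{\ell/2},&\text{if }p=2,\ \ell\equiv2\pmod4.
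\end{cases}
\]
\item In {\rm(3)}, the arcs $\cK(E)$ and $\cK(E')$ are isomorphic if and
only if
\[
E'=\alpha E^\sigma+\beta\quad\text{for some }\alpha\in\F_{q^2}^*,\
\beta\in R^\perp,\ \sigma\in\operatorname{Aut}(\FQ).
\]
There are at least $\frac1{nu}\binom u{D-1}$ isomorphism classes, and there
is exactly one if and only if $(q,\ell)=(2,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\langle x,z\rangle=\bT((x^{q^{2r}}+x)z^{q^r})$, so
$R=\{x\in\FQ:x^{q^{2r}}=-x\}$. If $p=2$, then $R=\F_{q^{\gcd(2,\ell)}}$ and
$\varphi(x)=\ell x^{q+1}$ on $R$. Thus $\varphi$ is defective exactly when
$\ell$ is odd, and then Lemma \ref{counts} gives $U=R^\perp=\ker\bT$. If
$p>2$, a nonzero element of $R$ lies in $\F_{q^{\gcd(4,\ell)}}$ but not in
$\F_{q^{\gcd(2,\ell)}}$. So $R=0$ unless $4\mid\ell$, in which case
$R=\{x\in\F_{q^4}:x^{q^2}=-x\}$ has dimension two.

Let $\ell$ be even. Then $r$ is odd, and
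$\varphi(\alpha x)=\alpha^{q+1}\varphi(x)$ for $\alpha\in\F_{q^2}$. The
$(q+1)$-th roots of unity therefore act freely on the solutions of
$\varphi(x)=1$. Their number is $\mu(q^{\rho/2}-1)$ in the hyperbolic case
and $\mu(q^{\rho/2}+1)$ in the elliptic case. Hence $\varphi$ is hyperbolic
if and only if $\rho/2$ is even. In the situation of (3) we also have
\begin{equation}\label{Du}
D\leq q^{\ell-1}+(q-1)q^{\ell-2}=2q^{\ell-1}-q^{\ell-2}\leq u,
\end{equation}
with $D=u$ only for $(q,\ell)=(2,4)$. Parts (1), (2) and (3) now follow from
Theorem \ref{quadratic}.

To prove (4), let $\pi$ be a collineation taking $\cK(E)$ to $\cK(E')$. All
the numbers $M(b,c)$ are divisible by $p$. So an affine line is an
$(m+1)$-secant of $\cK(E)$ if and only if it is vertical or has slope in
$E$. At least two elements of $\FQ$ lie outside $E$. Hence the points that
lie on at least $Q$ of the $(m+1)$-secants are exactly $P_\infty$ and the
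$P_b$ with $b\in E$. The same holds for $E'$. It follows that $\pi$
preserves the line at infinity and the affine part of $\cK$.

The translations preserving this affine part form the group
$R\times\ker\bT$, which must be invariant under the semilinear part of
$\pi$. This group contains $q^{\ell-1}$ vertical vectors, and at most
$q^2<q^{\ell-1}$ vectors in any other direction. So $\pi$ fixes $P_\infty$,
and
\[
\pi(x,y)=(\alpha x^\sigma+a,\ \delta y^\sigma+\beta\alpha x^\sigma+e)
\]
with $\alpha\neq0$ and $\delta\ker\bT=\ker\bT$, that is, $\delta\in\F_q^*$.
Since $\sigma$ commutes with $\bT$ and $\varphi$, a map of this form
preserves $\cK$ if and only if
\begin{equation}\label{aut}
\varphi(\alpha x+a)=\delta\varphi(x)+\bT(\beta\alpha x)+\bT(e)
\quad\text{for all }x\in\FQ.
\end{equation}
Put $\kappa=\alpha^{q^r+1}-\delta$. Comparing polar forms in \eqref{aut}
gives $\kappa^{q^r}x^{q^{2r}}+\kappa x=0$ on $\FQ$, and so $\kappa=0$
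because $\ell\nmid2r$. From $\alpha^{q^r+1}\in\Fq$ we get
$\alpha^{q^{2r}}=\alpha$. Thus $\alpha\in\F_{q^2}^*$ and
$\delta=\alpha^{q+1}$. For any such $\alpha$ and $\delta$, condition
\eqref{aut} says that $\varphi(a)=\bT(e)$ and
$\langle x,a\rangle=\bT(\beta x)$ for all $x$. This can be solved for $a$
and $e$ exactly when $\beta\in R^\perp$. As $\pi$ acts on slopes by
$b\mapsto\alpha^qb^\sigma+\beta$, the criterion follows in both directions.

The maps in the criterion form a group of order $n(q^2-1)q^{\ell-2}=nu$,
which gives the lower bound. If $(q,\ell)\neq(2,4)$, then
$2\leq D-1\leq u-2$ by \eqref{Du}. The bound is then at least $(u-1)/(2n)$,
which exceeds $1$ since $u\geq3Q/4$ and $Q\geq64$. If $(q,\ell)=(2,4)$, then
$R=R^\perp=\F_4$, and the group is transitive on the twelve elements of
$U=\F_{16}\setminus\F_4$. It is therefore transitive on the subsets of size
$D-1=11$.
\end{proof}

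\begin{remark}\label{compare}
Take $r$ as in the definition of $\cH$. Then part (1) and the completeness
of the arcs in part (3) are due to Borges, Motta and Torres
\cite[Thm.~5.4]{BMT}. So is the completeness of the arc in part (2), except
when $q$ is an odd power of $2$ and $\ell\equiv\pm3\pmod8$. For those
parameters, part (4) of their theorem (in the arXiv version) gives an arc of
degree $q^{\ell-1}$ containing $\cK$. No such arc exists, as vertical lines
contain $q^{\ell-1}+1$ points of $\cK$, and Theorem \ref{arcsH}(2) replaces
that statement. Theorem \ref{arcsH}(4) answers the question in
\cite[Remark~5.6]{BMT}: the $(140,12)$-arcs obtained in $PG(2,16)$ are all
isomorphic, and in every other case the choice of $E$ matters.
\end{remark}

\begin{remark}
Theorem \ref{completions} also applies to functions that are not quadratic.
Let $q=p$ and $\ell\geq3$ be odd, and let $f$ be any bent function. By
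\cite{KSW}, each Walsh coefficient of $f$ is $\pm p^{(\ell-1)/2}$ times a
$p$-th root of unity times the quadratic Gauss sum of $\Fp$. This means that
$M(b,c)=m\pm\eta(c-c_b)p^{(\ell-1)/2}$ for some $c_b\in\Fp$. So $\cK_f$ is a
complete arc with the same parameters as $\cH(\FQ)$. For $\ell=2$, the
intersection numbers of several sets $\cK_f$ are computed in \cite{ACG}.
\end{remark}

\section{On Artin--Schreier curves with the arc property}\label{s5}

We return to the notation of Section \ref{s2}. The following extends
\cite[Question 5.3]{BMT}.

\begin{question}\label{question}
Which Artin--Schreier curves have the arc property?
\end{question}

We first show that in large degree only Frobenius nonclassical curves can
occur.

\begin{lemma}\label{reduction}
Let $\cX$ be an Artin--Schreier curve with the arc property. Suppose that
$m>\sqrt{2Q}$, or that $d\geq2\sqrt Q$, or that $Q=q^\ell$ with $\ell\geq3$
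and $A=\bT$. Then $\cX$ is Frobenius nonclassical.
\end{lemma}

\begin{proof}
By Lemma \ref{variance} we have $v\geq2$ and $m\leq d<m_0+\sqrt Q$. We claim
that $m=m_0>\sqrt Q$. This is clear under the third hypothesis. If
$d\geq2\sqrt Q$, then $m_0>\sqrt Q$ and $m<2m_0$, so the claim holds. If
$m>\sqrt{2Q}$, then $m^2/Q$ is a power of $p$ greater than $2$. Hence
$(1-1/p)m\geq\sqrt Q$ and $m_0>m/p$, and the claim holds again. So $A$
splits, $m>v$, and $d<2m\leq Q$.

Assume that $\cX$ is Frobenius classical. Since $Q=vm\leq vd<2Q$, Lemma
\ref{frob}(2) gives $s<Q$ and $2s\leq(v+1)d-1$. Then \eqref{var1} yields
\begin{equation}\label{squeeze}
\frac{(v-1)d}2<vd-s\leq(v-1)\sqrt{s+1}.
\end{equation}
Thus $d^2<4s+4\leq2(v+1)d+2$, and so $m\leq d\leq2v+2$. As $m>v\geq2$ are
powers of $p$, this forces $p=2$ and $m=2v=\sqrt{2Q}$. This contradicts the
first hypothesis. Each of the other two now implies $v=2$ and $Q=8$. In that
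case $4\leq d\leq6$, and Lemma \ref{frob}(2) gives $2s\leq d+7$. Therefore
$2d-s\geq3>\sqrt8\geq\sqrt{s+1}$, contrary to \eqref{squeeze}.
\end{proof}

Now let $\cX$ be Frobenius nonclassical, of any degree, and suppose that it
has the arc property. By Lemmas \ref{variance} and \ref{normal} we may take
$\cX$ to be $\bT(y)=g(x)$ with $g$ as in Lemma \ref{normal}. Then
$m=q^{\ell-1}$, $v=q$ and $s=Q$.

Consider an exponent of $g$. Let $w\geq2$ be the number of its nonzero
digits in base $q$, and let $\delta$ be the least cyclic distance between
two of them, so that $w\delta\leq\ell$. The set of exponents of $g$ is
invariant under rotation of the digits. Hence $d\geq m+q^{\ell-1-\delta}$,
and \eqref{var2} gives
\begin{equation}\label{degree}
q^{\ell-1-\delta}\leq d-m\leq(q-1)q^{\ell/2-1}<q^{\ell/2}.
\end{equation}
Thus $2\delta\geq\ell-1$. Together with $w\delta\leq\ell$, this shows that
either $w=2$ and $\delta=\lfloor\ell/2\rfloor$, or $w=\ell=3$. Three cases
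remain, and in each of them we also decide whether the arc property holds.

\medskip
{\bf Case A:} Let $\ell=2k$ be even. Then
$g=\sum_{i=0}^{k-1}(ax^{q^k+1})^{q^i}$ with $a\in\F_{q^k}^*$, and
\[
\bT(y)-g(x)=\sum_{i=0}^{k-1}\bigl(y^{q^k}+y-ax^{q^k+1}\bigr)^{q^i}.
\]
Irreducibility forces $k=1$. Replacing $y$ by $ay$, we obtain the Hermitian
curve. Its arc property is classical, and is also the elliptic case
$\rho=\ell=2$ of Theorem \ref{quadratic}.

\medskip
{\bf Case B:} Let $\ell$ be odd, and let $w=2$ for every exponent. With
$r=(\ell+1)/2$, the polynomial $g$ is the remainder of $\bT(ax^{q^r+1})$
modulo $x^Q-x$ for some $a\neq0$. If $\alpha\in\FQ$ and
$\alpha^{q^r+1}\in\F_q^*$, then $\alpha=\alpha^{q^{2r}}=\alpha^q$. So
$\alpha\mapsto\alpha^{q^r+1}$ is an automorphism of $\F_Q^*/\F_q^*$, and
$a=c\alpha^{q^r+1}$ for some $c\in\F_q^*$ and $\alpha\in\F_Q^*$. In the
coordinates $\alpha x$ and $y/c$, the curve is $\cH$. Its degree is
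$q^{\ell-1}+q^{(\ell-1)/2}$. By Theorem \ref{arcsH}(1),(2), it has the arc
property if and only if $q$ is odd.

\medskip
{\bf Case C:} Let $\ell=3$, and let $\bN(x)$ occur in $g$. Its coefficient
lies in $\F_q^*$, and by scaling $y$ we make it $1$. If $a$ is the
coefficient of $x^{q^2+q}$ in $g$, then
\[
\bN(x+a)=g(x)+\bT(a^{q^2+q}x)+\bN(a).
\]
So an affine change of coordinates turns $\cX$ into the norm-trace curve
$\bT(y)=\bN(x)$, of degree $d=q^2+q+1$. Now \eqref{degree} gives
$q+1\leq(q-1)\sqrt q$, that is, $q\geq4$.

Conversely, let $q\geq4$. Intersections of the norm-trace curve with lines
and other curves of low degree are studied in \cite{BS,MMM}; here we only
need enough $d$-secants. The lines $y=e$ with $\bT(e)\neq0$ are
$d$-secants. They cover $P_0$ and all affine points with $\bT(y)\neq0$.

Let $b\neq0$. Since $q-1\geq3$, there are distinct $c_1,c_2\in\F_q^*$ with
$c_1c_2=\bN(b)$. Expanding the norms, we find
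\begin{multline*}
c_1\bN(bx+c_2)-c_2\bN(bx+c_1)\\
=(c_1-c_2)\bN(b)\bigl(\bN(x)-\bT(bx)-c_1-c_2\bigr).
\end{multline*}
The left side vanishes at $x\in\FQ$ if and only if $bx+c_1\neq0$ and
$z=(bx+c_2)/(bx+c_1)$ has norm $c_2/c_1$. There are $d$ elements $z\in\FQ$
of this norm. None of them is $1$, so each comes from exactly one $x$. Hence
$M(b,c_1+c_2)=d$, and $P_b$ lies on a $d$-secant.

There remain the points $(x_0,y_0)$ with $\bT(y_0)=0$ and $x_0\neq0$. Take
$c_1,c_2$ as above for $b=1$, and choose $x_1\neq0$ with
$\bT(x_1)=-c_1-c_2$. Then $y=x-x_1$ is a $d$-secant through $(x_1,0)$. With
$\gamma=x_0/x_1$, the map $(x,y)\mapsto(\gamma x,\bN(\gamma)y+y_0)$
preserves the curve and takes $(x_1,0)$ to $(x_0,y_0)$. So the arc property
holds.

\medskip
Lemma \ref{reduction} and Cases A, B and C prove the following answer to
Question \ref{question}.

\begin{theorem}\label{main}
Let $\cX:A(y)=f(x)$ be an Artin--Schreier curve of degree $d$ over $\FQ$.
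Assume at least one of the following:
\begin{enumerate}[\rm(a)]
\item $\cX$ is Frobenius nonclassical;
\item $\deg A>\sqrt{2Q}$ or $d\geq2\sqrt Q$;
\item $A$ is the trace polynomial of $\FQ$ over a subfield of index at least
three.
\end{enumerate}
Then $\cX(\FQ)$ is a complete arc of degree $d$ if and only if $\cX$ is
projectively equivalent over $\FQ$ to one of the following curves:
\begin{enumerate}[\rm(1)]
\item the Hermitian curve, with $Q=q^2$, which gives a complete
$(q^3+1,\,q+1)$-arc;
\item the curve $\cH$, with $Q=q^\ell$, $q$ odd and $\ell\geq3$ odd, which
gives a complete $(q^{2\ell-1}+1,\,q^{\ell-1}+q^{(\ell-1)/2})$-arc;
\item the norm-trace curve, with $Q=q^3$ and $q\geq4$, which gives a
complete $(q^5+1,\,q^2+q+1)$-arc.
\end{enumerate}
\end{theorem}

\begin{remark}\label{sharp}
Some hypothesis is needed in Theorem \ref{main}. The conic $y=x^2$ has the
arc property for odd $Q$, and so has the Hermitian curve over extensions of
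large degree of its field of definition \cite{KNS}.

For odd $p$, the condition $\deg A>\sqrt{2Q}$ is the same as
$\deg A>\sqrt Q$. It cannot be relaxed to $\deg A\geq\sqrt Q$, nor can index
two be allowed in (c). To see this, consider the cubic $y^3+y=x^2$ over
$\F_9$, whose point at infinity is $P_0$. Write $x=x_1+ix_2$ with $i^2=-1$
and $x_1,x_2\in\F_3$, and put $t=\bT(y)$. The rational affine points of the
cubic are those for which $(x_1,x_2,t)$ is one of
\[
(0,0,0),\qquad(\pm1,0,1),\qquad(0,\pm1,-1).
\]
Each of the eight planes $t=\pm x_1\pm x_2$, $t=\pm x_1-1$, $t=\pm x_2+1$
contains three of these five triples, and so corresponds to three parallel
$3$-secants. These lines cover all $P_b$ with $b\neq0$ and all affine points
with $x_1x_2\neq0$. The vertical $3$-secants cover the other points outside
the curve. So the cubic gives a complete $(16,3)$-arc, and it is not in the
list.

For $p=2$, the only value of $\deg A$ above $\sqrt Q$ that (b) can miss is
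$\sqrt{2Q}$. We do not know whether a Frobenius classical curve with this
value of $\deg A$ can have the arc property.
\end{remark}

\end{document}
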